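\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Shifted convolution sums and nodal domains]{A short proof of the variance bound for shifted convolution sums of Hecke--Maass cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jung's bound for the variance of shifted convolution sums over the spectral intervals $|t_\phi-T|<T^\theta$, $\theta>1/3$, which is the estimate behind his quantitative quantum ergodicity theorem. We work at the endpoint $\theta=1/3$, where the Bessel transform in the Kuznetsov formula becomes a Fresnel integral. The proof needs no asymptotics of Bessel functions, no stationary phase expansion, and no nontrivial bound for an individual Kloosterman sum. The resulting estimate is uniform in the shift and involves a fixed Sobolev norm.

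We also deduce in one page, from arithmetic quantum unique ergodicity, Zenz's strengthening of Jung's lower bound for the number of nodal domains.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mathbb{X}=SL_2(\mathbb{Z})\backslash\mathbb{H}$, and let $\phi$ run over an orthonormal basis of Hecke--Maass cusp forms on $\mathbb{X}$. Write $1/4+t_\phi^2$ for the Laplace eigenvalue, so that $t_\phi>0$, and write $\lambda_\phi(n)$ for the Hecke eigenvalues. With $e(x)=e^{2\pi ix}$, we define the Fourier coefficients by
\[
\phi(x+iy)=\sqrt{\cosh \pi t_\phi}\sum_{n\neq0}\rho_\phi(n)\sqrt{y}\,K_{it_\phi}(2\pi|n|y)e(nx),\qquad \rho_\phi(0)=0.
\]
We arrange that $\rho_\phi(1)>0$. Then $\rho_\phi(n)=\rho_\phi(1)\lambda_\phi(n)=\pm\rho_\phi(-n)$ is real for $n\geq1$, and $\phi$ is called even when the sign is $+$. We shall use the Hecke relation and the bound of Hoffstein and Lockhart \cite{HL}:\footnote{We write $A\ll B$ if $|A|\leq CB$ for a constant $C$, and $A\sim B$ if $A\ll B\ll A$. The exponent $\epsilon>0$ is arbitrarily small and may change from line to line. The norm $\|\cdot\|_{W^{j,\infty}}$ is the sum of the sup norms of the derivatives of order at most $j$.}
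\begin{equation}\label{hecke}
\rho_\phi(m)\rho_\phi(n)=\rho_\phi(1)\sum_{r|(m,n)}\rho_\phi\Big(\frac{mn}{r^2}\Big)\quad(m,n\geq1),\qquad \rho_\phi(1)\ll_\epsilon t_\phi^\epsilon.
\end{equation}

The main theorem of Jung's paper \cite{Jung} is a variance estimate for these coefficients, and its principal application is to nodal domains. Our main purpose is to reprove the variance estimate (Theorem \ref{main}). We begin with the application, which also admits a short proof.

\subsection{Nodal domains meeting a geodesic segment}
Fix a compact segment $\beta\subset\{iy:y>0\}$, and let $N^\beta(\phi)$ count the components of $\mathbb{X}\setminus\{\phi=0\}$ that meet $\beta$. For even $\phi$ and long $\beta$, Ghosh, Reznikov and Sarnak \cite{GRS} showed that the Lindel\"of Hypothesis implies $N^\beta(\phi)\gg t_\phi^{1/12-\epsilon}$. Jung \cite[Theorem 1.2]{Jung} proved unconditionally that $N^\beta(\phi)>t_\phi^{1/8-\epsilon}$ for the even forms with $|t_\phi-T|<T^{1/3}$, apart from $O(T^{4/3-\epsilon/2})$ exceptions. This is contained in the following recent result.

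\begin{theorem}[Zenz \cite{Zenz}]\label{nodal}
Every even Hecke--Maass cusp form with $t_\phi$ sufficiently large satisfies
\[
N^\beta(\phi)\gg_\beta \frac{t_\phi}{\sup_\beta|\phi|^2}\gg_{\beta,\epsilon}t_\phi^{1/6-\epsilon}.
\]
\end{theorem}

In \S\ref{sec:nodal} we prove this with an energy identity in place of the Dirichlet polynomial estimates of \cite{Zenz}. That section is independent of the others.

\subsection{The variance of shifted convolution sums}
Unfolding a Poincar\'e series against $|\phi|^2$ produces smooth sums of $\rho_\phi(n+m)\rho_\phi(n)$ of length about $t_\phi$. Bounds for these sums therefore measure the rate at which $|\phi|^2$ equidistributes. Luo and Sarnak obtained the essentially optimal rate on average over $t_\phi\leq T$ in \cite{LS95}, and treated holomorphic forms with weights in short intervals in \cite{LS03}. For Maass forms in short intervals we prove the following.

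\begin{theorem}\label{main}
Fix $1/3\leq\theta<1$, $\epsilon>0$ and $l>1$. Let $\psi\in C_0^\infty(1/l,l)$ and $1\ll X\ll T$. Then, uniformly in the integers $m$ with $|m|<X^{1/2}$,
\[
\sum_{|t_\phi-T|<T^\theta}\left|\sum_n\rho_\phi(n+m)\rho_\phi(n)\psi\Big(\frac{\pi n}{X}\Big)-\delta_{0,m}\frac{12X}{\pi^3}\int_0^\infty\psi(y)\,dy\right|^2
\ll_{\epsilon,\theta,l}XT^{1+\theta+\epsilon}\|\psi\|_{W^{14,\infty}}^2.
\]
\end{theorem}

This contains \cite[Theorem 1.7]{Jung}. There $\theta>1/3$, the right side has the extra factor $1+|m|^{3/2}$, and the Sobolev index is $\max\{100/(3\theta-1),300/\epsilon\}$.

\begin{remark}
Shorter intervals can be reached with considerably more work. Khan and Young \cite{KY} bounded the second moment of the symmetric square $L$-function for $\theta>1/5$. Wang, Wang and Zhu \cite{WWZ} recently proved the above estimate for $\theta\geq1/5$, also with no loss in $m$, and with a Sobolev index depending on $\theta$ and $\epsilon$. Thus, apart from the fixed index, what is new here is the proof.
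\end{remark}

\section{Plan of the proof and preliminaries}

Theorem \ref{main} is trivial for bounded $T$. For large $T$, the interval $|t-T|<T^\theta$ is covered by $O(T^{\theta-1/3})$ intervals $|t-T'|\leq T'^{1/3}$ with $T'\sim T$. So we assume that $T$ is large and put
\[
G=T^{1/3},\qquad \|a_\phi\|_T^2=\sum_{|t_\phi-T|\leq G}|a_\phi|^2.
\]
Implied constants may depend on $l$ and $\epsilon$.

Like \cite{LS03,Jung,WWZ}, we apply the Hecke relation, the trace formula and Poisson summation, in this order. The length of the earlier proofs comes from the analysis around these steps. Jung uses the uniform asymptotic expansion of $J_{2it}$, splits the moduli into three ranges, two of which need Weil's bound, localizes the dual variables, and appeals to Titchmarsh's estimate for double integrals. In \cite[\S5]{WWZ} the corresponding integral is treated by two successive stationary phase expansions and a second derivative test. We replace this analysis by two observations.
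\begin{enumerate}
\item When $G^3=T$, the substitution $v=2G\sinh(u/2)$ makes the phase of the Bessel transform exactly quadratic. This gives a formula with no error term (Lemma \ref{bessel}).
\item After Poisson summation only absolute values matter. The Gauss sum and the oscillatory integral can then each be bounded by squaring it, as in Weyl differencing (Lemmas \ref{poisson} and \ref{osc}). No critical point has to be located, and small moduli need no separate treatment.
\end{enumerate}
The resulting bound (Proposition \ref{quad}) holds for sums of every length, so it also settles the case $m=0$.

\subsection{The trace formula}
Let $e_c(x)=e(x/c)$, and let $S(m,n,c)=\sum_{x\bar x\equiv1\ (c)}e_c(mx+n\bar x)$ be the Kloosterman sum. It is real, and $|S(m,n,c)|\leq c$.

\begin{lemma}[Kuznetsov \cite{Kuz}; see {\cite[Theorem 16.3]{IK}}]\label{kuz}
Let $h$ be even, holomorphic and $O((1+|t|)^{-4})$ in the strip $|\mathrm{Im}\,t|\leq3/4$, and non-negative on $\mathbb{R}$. Put
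\[
H(u)=\frac1{\pi^2}\int_{\mathbb{R}}t\tanh(\pi t)h(t)e^{2itu}\,dt,\qquad g(x)=2\int_{\mathbb{R}}H(u)\cos(x\cosh u)\,du.
\]
Then for $m,n\geq1$,
\[
\sum_\phi h(t_\phi)\rho_\phi(m)\rho_\phi(n)+\mathcal{E}(m,n)=\delta_{m,n}H(0)+\sum_{c\geq1}\frac{S(m,n,c)}{c}\,g\Big(\frac{4\pi\sqrt{mn}}{c}\Big),
\]
where the contribution $\mathcal{E}(m,n)$ of the Eisenstein series is a positive semidefinite kernel.
\end{lemma}

The usual expression for $g$ has been rewritten here by means of the Mehler--Sonine formula \cite[10.9.8]{DLMF}, which gives
\[
\frac{J_{2it}(x)-J_{-2it}(x)}{\sinh\pi t}=\frac{2}{\pi i}\int_{\mathbb{R}}\cos(x\cosh u)e^{2itu}\,du.
\]

\subsection{The Bessel transform as a Fresnel integral}
Fix an even function $\omega\geq0$ with $\omega\geq1$ on $[-1,1]$, such that $\int\omega(y)e^{2iyv}dy$ is smooth and supported in $|v|\leq1/2$. A multiple of the square of the Fourier transform of a narrow even bump function will do. Then $\omega$ is entire and decays rapidly in horizontal strips. We take
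\[
h(t)=\frac{t\coth\pi t}{T}\left(\omega\Big(\frac{t-T}{G}\Big)+\omega\Big(\frac{t+T}{G}\Big)\right).
\]
This is admissible in Lemma \ref{kuz}, and $h(t)\gg1$ for $|t-T|\leq G$. Moreover $H$ is real, and
\begin{equation}\label{H}
H(u)=TG\sum_\pm e^{\pm2iTu}\kappa(\pm Gu),\qquad \kappa(v)=\frac1{\pi^2}\int_{\mathbb{R}}\Big(1+\frac{y}{G^2}\Big)^2\omega(y)e^{2iyv}\,dy.
\end{equation}
The function $\kappa$ is supported in $|v|\leq1/2$, and each of its derivatives is bounded uniformly in $T$.

\begin{lemma}\label{bessel}
For all $x>0$ we have
\begin{equation}\label{exact}
g(x)=TG\,\re\Big(x^{-1/2}e^{ix-2iT^2/x}\,V(x)\Big),\qquad\text{where}\quad x^jV^{(j)}(x)\ll_j(1+G^4/x)^j\quad(j\geq0).
\end{equation}
For $0<x\leq G^4$ we have $g(x)\ll T^{-3}x^{3/2}$.
\end{lemma}

\begin{proof}
By \eqref{H}, $g(x)=4TG\,\re\int\kappa(Gu)e^{2iTu+ix\cosh u}du$. Substitute $v=2G\sinh(u/2)$. Since $T=G^3$,
\[
\cosh u=1+\frac{v^2}{2G^2},\qquad 2Tu=4G^3\sinh^{-1}\Big(\frac{v}{2G}\Big)=2G^2v+v^3p(v/G)
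\]
for a fixed smooth function $p$. Absorbing $e^{iv^3p(v/G)}$ and the Jacobian into the amplitude, we get
\begin{equation}\label{fresnel}
g(x)=T\,\re\left(e^{ix}\int_{\mathbb{R}}\kappa_1(v)\exp\Big(2iG^2v+\frac{ixv^2}{2G^2}\Big)dv\right),
\end{equation}
where $\kappa_1$ is independent of $x$, is supported in $[-1,1]$, and satisfies $\kappa_1^{(j)}\ll_j1$. Write $\kappa_1(v)=\int q(y)e^{2iyv}dy$, so that $q(y)\ll_N(1+|y|)^{-N}$. Parseval's identity and Fresnel's integral $\int e^{iAv^2+2iBv}dv=\sqrt{\pi i/A}\,e^{-iB^2/A}$, with $A=x/(2G^2)$ and $B=G^2+y$, give \eqref{exact} with
\[
V(x)=\sqrt{2\pi i}\int_{\mathbb{R}}q(y)\exp\Big(-2i\,\frac{2G^4y+G^2y^2}{x}\Big)dy.
\]
The bounds for $V^{(j)}$ follow on differentiating under the integral sign.

If $x\leq G^4$, the quadratic phase in \eqref{fresnel} has first derivative at least $G^2$ on $[-1,1]$ and second derivative at most $G^2$. Repeated integration by parts gives $g(x)\ll T^{-15}$. On the other hand, $\int H=0$, because $t\tanh(\pi t)h(t)$ vanishes at $t=0$. Hence $g(x)=2\int H(u)(\cos(x\cosh u)-1)\,du\ll Tx^2$. Therefore $g(x)\ll(T^{-15})^{1/4}(Tx^2)^{3/4}=T^{-3}x^{3/2}$.
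\end{proof}

\begin{remark}
As an approximation, the shape of \eqref{exact} is familiar; see \cite[\S2.1]{Jung} and \cite[\S1.3]{KY}.
\end{remark}

\section{The variance estimate-I}

In this section we prove Theorem \ref{main} for $m\neq0$.

\subsection{Reduction to sums along a quadratic polynomial}
Both cases of the theorem will follow from one estimate.

\begin{proposition}\label{quad}
Let $\psi\in C_0^\infty(1/l,l)$ and $R\geq1$, and let $d$ be an integer with $0\leq d\leq R^{1/2}$. Then
\[
\Big\|\sum_{a}\rho_\phi(a(a+d))\,\psi\Big(\frac aR\Big)\Big\|_T^2\ll_l TGR\,\Big(1+\frac RT\Big)^4(\log T)\,\|\psi\|_{W^{6,\infty}}^2.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} for $m\neq0$]
For $m>0$, the Hecke relation gives
\[
\sum_n\rho_\phi(n+m)\rho_\phi(n)\psi\Big(\frac{\pi n}{X}\Big)=\rho_\phi(1)\sum_{rd=m}\sum_a\rho_\phi(a(a+d))\,\psi\Big(\frac{\pi a}{X/r}\Big).
\]
Here $R=X/r$ satisfies $1\leq d^2\leq R\ll T$. By Proposition \ref{quad}, \eqref{hecke} and the divisor bound, the norm $\|\cdot\|_T$ of this expression is $\ll T^\epsilon(TGX)^{1/2}\|\psi\|_{W^{6,\infty}}$, as required.

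Let $m<0$. If $X\geq(2\pi l)^2$, replace $n$ by $n+|m|$ and apply the previous case to $\psi(y+\pi|m|/X)$, which is supported in $(1/(2l),l)$. If $X<(2\pi l)^2$, the sum has $O(1)$ terms, each of size $O(\rho_\phi(1)^2\|\psi\|_{L^\infty})$. It then suffices to note that $\|\rho_\phi(1)\|_T^2\ll TG\log T$, by Proposition \ref{quad} with $R=1$ and $d=0$.
\end{proof}

\subsection{The sum of Kloosterman sums}
For $F\in C_0^\infty(\mathbb{R}^2)$, let $\widehat F(\xi)=\int F(z)e(-\xi\cdot z)\,dz$. We need one arithmetic lemma and one analytic lemma. The change of variable in the first is the one used in \cite[Lemma 5.3]{KY} and \cite[\S4]{WWZ}.

\begin{lemma}\label{poisson}
For $F\in C_0^\infty(\mathbb{R}^2)$, $c\geq1$ and $d\in\mathbb{Z}$,
\[
\Big|\sum_{a,b\in\mathbb{Z}}S(a(a+d),b(b+d),c)\,e_c(2ab+da+db)F(a,b)\Big|\leq\sqrt{\frac2c}\sum_{k\in\mathbb{Z}^2}\gcd(k_1,k_2,c)\,\big|\widehat F(k/c)\big|.
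\]
\end{lemma}

\begin{proof}
Open the Kloosterman sum and fix $x$ coprime to $c$. With $n=xa+b$ we have
\[
xa(a+d)+\bar xb(b+d)+2ab+da+db\equiv\bar xn^2+d(1+\bar x)n\pmod c.
\]
Expand $e_c(\bar xn^2+d(1+\bar x)n)=\sum_{\nu\ (c)}\gamma_\nu\, e_c(-\nu n)$. Each $c\gamma_\nu$ is a quadratic Gauss sum, and squaring it gives $|c\gamma_\nu|^2\leq c\,\#\{y\bmod c:2y\equiv0\}\leq2c$. By Poisson summation,
\[
\sum_{a,b}F(a,b)\,e_c(-\nu xa-\nu b)=\sum_{k\equiv(\nu x,\nu)\ (c)}\widehat F(k/c).
\]
So $x$ contributes at most $\sqrt{2/c}\,\sum_{k_1\equiv xk_2\ (c)}|\widehat F(k/c)|$. For given $k$, the congruence $k_1\equiv xk_2\pmod c$ has at most $\gcd(k_2,c)$ solutions $x$, and it has none unless $\gcd(k_2,c)$ divides $k_1$.
\end{proof}

\begin{lemma}\label{osc}
Let $\lambda>0$ and $\mu\geq0$, and put
\[
\Phi(z)=\frac{\lambda}{z_1z_2}+\mu\Big(\frac{z_1}{z_2}+\frac{z_2}{z_1}\Big).
\]
Let $F=w\,e(-\Phi)$, where $w$ is smooth, is supported in $[1/l,l]^2$, and satisfies $\|w\|_{W^{6,\infty}}\leq1$. Then for every $Y>0$,
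\[
\widehat F(0)\ll_l\frac1\lambda,\qquad\sum_{0\neq k\in\mathbb{Z}^2}|\widehat F(Yk)|\ll_l\frac{1+\lambda+\mu^2}{Y^2}.
\]
\end{lemma}

We postpone the proof of Lemma \ref{osc} to \S\ref{sec:osc}.

\begin{proof}[Proof of Proposition \ref{quad}]
We may assume that $\psi$ is real and that $\|\psi\|_{W^{6,\infty}}=1$. Insert the weight $h(t_\phi)$, expand the square and apply Lemma \ref{kuz}. The Eisenstein part can be dropped by positivity, and $H(0)\ll TG$. So the left side is $\ll TGR+\sum_{c\geq1}|I_c|$, where
\[
I_c=\frac1c\sum_{a,b}\psi\Big(\frac aR\Big)\psi\Big(\frac bR\Big)S(a(a+d),b(b+d),c)\,g(x),\qquad x=\frac{4\pi}{c}\sqrt{a(a+d)b(b+d)}\sim\frac{R^2}{c}.
\]
Choose $C\sim R^2/G^4$ so that $x\leq G^4$ whenever $c>C$. By Lemma \ref{bessel} and the trivial bound for Kloosterman sums,
\[
\sum_{c>C}|I_c|\ll R^2T^{-3}\sum_{c\geq1}(R^2/c)^{3/2}\ll TR\,(R/T)^4,
\]
which is acceptable.

Now let $1\leq c\leq C$. Then $x\gg G^4$ and $R\gg G^2$. Put
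\[
z=\Big(\frac{a+d/2}{R},\frac{b+d/2}{R}\Big),\qquad\eta=\frac{d^2}{4R^2}\leq\frac1R,\qquad\lambda=\frac{cT^2}{4\pi^2R^2}\ll G^2,\qquad\mu=\frac{d^2}{4c}.
\]
Then $x=4\pi R^2\Delta/c$, where $\Delta=\sqrt{(z_1^2-\eta)(z_2^2-\eta)}$. On the support of $\psi(a/R)\psi(b/R)$, with $a$ and $b$ real, we have $1/l\leq z_i\leq l+1$ and $z_i^2-\eta\geq l^{-2}$. So Taylor's formula in $\eta$ gives
\[
\Delta=z_1z_2-\frac\eta2\Big(\frac{z_1}{z_2}+\frac{z_2}{z_1}\Big)+\eta^2E_1(z),\qquad\frac1\Delta=\frac1{z_1z_2}+\eta E_2(z),
\]
where $E_1$, $E_2$ and each of their derivatives are $O(1)$. The phase in \eqref{exact} is therefore given by
\[
\frac{1}{2\pi}\Big(x-\frac{2T^2}{x}\Big)=\frac{2R^2\Delta}{c}-\frac\lambda\Delta=\frac{2ab+da+db}{c}-\Phi(z)+\Big[\frac{d^2}{2c}+\frac{2R^2\eta^2}{c}E_1(z)-\lambda\eta E_2(z)\Big].
\]
Since $R\eta\leq1$ and $\lambda\eta\ll G^2/R\ll1$, each $z$-derivative of the bracket is $O(1)$. The same is true of $\Delta^{-1/2}V(x)$ and its derivatives, because $x\gg G^4$. Thus \eqref{exact} yields
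\[
I_c=\frac{TG}{R\sqrt c}\,\re\sum_{a,b}S(a(a+d),b(b+d),c)\,e_c(2ab+da+db)\,F(z),
\]
where $F=w\,e(-\Phi)$, with $w$ supported in $[1/l,l+1]^2$ and $\|w\|_{W^{6,\infty}}\ll1$.

The Fourier transform of $(a,b)\mapsto F(z)$ at $k/c$ has modulus $R^2|\widehat F(Rk/c)|$. We apply Lemma \ref{poisson}, sort the vectors $k\neq0$ according to $r=\gcd(k_1,k_2,c)$, and apply Lemma \ref{osc}:
\[
I_c\ll TGR\Big(|\widehat F(0)|+\frac1c\sum_{r|c}r\sum_{k\neq0}\big|\widehat F(rRk/c)\big|\Big)
\ll\frac{TGR}{c}\Big(\frac c\lambda+\frac{c^2(1+\lambda+\mu^2)}{R^2}\Big)\sum_{r|c}\frac1r.
\]
Here
\[
\frac c\lambda\ll\frac{R^2}{T^2},\qquad\frac{c^2(1+\lambda)}{R^2}\ll\frac{C^2G^2}{R^2}\ll\frac{R^2}{G^6}=\frac{R^2}{T^2},\qquad\frac{c^2\mu^2}{R^2}\leq\frac{d^4}{R^2}\leq1.
\]
Finally, $\sum_{c\leq C}c^{-1}\sum_{r|c}r^{-1}\ll\log(2R)\ll(1+R/T)\log T$, and the proposition follows.
\end{proof}

\subsection{Proof of Lemma \ref{osc}}\label{sec:osc}
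For the zero frequency we differentiate radially, as in \cite[Lemma 5.1]{WWZ}. Since $(z_1\partial_1+z_2\partial_2)\Phi=-2\lambda/(z_1z_2)$, one integration by parts gives $\widehat F(0)\ll1/\lambda$.

For the other frequencies, put $M=1+\lambda+\mu$ and
\[
B=\sup_{\xi,\,w_0}\Big|\int w_0(z)\,e(-\Phi(z)-\xi\cdot z)\,dz\Big|,
\]
where $\xi\in\mathbb{R}^2$ and $w_0$ runs over the smooth functions supported in $[1/l,l]^2$ with $\|w_0\|_{W^{3,\infty}}\leq1$. Each third derivative of $F$ has the form $M^3w_1e(-\Phi)$ with $\|w_1\|_{W^{3,\infty}}\ll1$. Hence $\widehat F(\xi)\ll B(1+|\xi|/M)^{-3}$, and for every $Y>0$,
\[
\sum_{k\neq0}|\widehat F(Yk)|\ll BM^2/Y^2.
\]
Let $K$ be a large constant depending on $l$. If $\lambda\leq K(1+\mu)$, then $M^2\ll1+\mu^2$, and the trivial bound $B\ll1$ suffices.

If $\lambda>K(1+\mu)$, then $M\ll\lambda$, and it suffices to show that $B\ll1/\lambda$. The gradient of $-1/(z_1z_2)$ is $(z_1^{-2}z_2^{-1},z_1^{-1}z_2^{-2})$. In logarithmic coordinates this is an invertible linear map, so it is bi-Lipschitz on $[1/l,l]^2$. As $K$ is large, it follows that
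\[
|\nabla\Phi(z+y)-\nabla\Phi(z)|\gg\lambda|y|\qquad\text{for }z,\,z+y\in[1/l,l]^2.
\]
Also, each $z$-derivative of $\Phi(z+y)-\Phi(z)$ is $O(\lambda|y|)$. We square the integral defining $B$ and integrate by parts three times in $z$:
\[
B^2\leq\sup_{w_0}\int_{\mathbb{R}^2}\Big|\int w_0(z+y)\overline{w_0(z)}\,e\big(\Phi(z)-\Phi(z+y)\big)\,dz\Big|\,dy\ll\int_{\mathbb{R}^2}\frac{dy}{(1+\lambda|y|)^3}\ll\frac1{\lambda^2}.
\]
This proves the lemma.\qed

\section{The variance estimate-II}

\subsection{The symmetric square}
It remains to treat $m=0$. Put
\[
L_\phi(s)=\rho_\phi(1)L(s,\mathrm{sym}^2\phi)=\zeta(2s)\sum_{n\geq1}\frac{\rho_\phi(n^2)}{n^s},\qquad
\gamma_\phi(s)=\pi^{-3s/2}\,\Gamma\Big(\frac s2\Big)\Gamma\Big(\frac s2+it_\phi\Big)\Gamma\Big(\frac s2-it_\phi\Big).
\]
The product $\gamma_\phi L_\phi$ is entire, bounded in vertical strips, and invariant under $s\mapsto1-s$ \cite{Shi,GJ}. We combine Proposition \ref{quad} with the usual derivation of the approximate functional equation \cite[\S5.2]{IK}.

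\begin{lemma}\label{sym}
For $\re s=1/2$ we have $\|L_\phi(s)\|_T\ll T^\epsilon(TG)^{1/2}|s|^{11}$.
\end{lemma}

\begin{proof}
Since $1-s=\bar s$, Cauchy's theorem and the functional equation give
\[
\gamma_\phi(s)L_\phi(s)=2\re\frac1{2\pi i}\int_{(3)}\gamma_\phi(s+z)L_\phi(s+z)\,e^{z^2}\frac{dz}z.
\]
Fix $W\in C_0^\infty(1/3,3)$ with $\sum_RW(n/R)=1$ for $n\geq1$, where $R=1,2,4,\dots$. Let $D_{\phi,R}(s)=\sum_n\rho_\phi(n^2)n^{-s}W(n/R)$. Then
\[
|L_\phi(s)|\leq\sum_R\left|\int_{(\sigma)}\frac{\gamma_\phi(s+z)}{\gamma_\phi(s)}\,\zeta(2s+2z)D_{\phi,R}(s+z)\,e^{z^2}\frac{dz}z\right|,
\]
where any $\sigma>0$ may be used in each term. We take $\sigma=\epsilon$ for $R\leq T$ and $\sigma=3$ for $R>T$. On these lines $\zeta(2s+2z)/z\ll1$. Stirling's formula, for $|t_\phi-T|\leq G$, and Proposition \ref{quad}, with $d=0$ and $\psi(y)=y^{-s-z}W(y)$, give
\[
\frac{\gamma_\phi(s+z)}{\gamma_\phi(s)}\ll T^\sigma|s|^{3\sigma/2}e^{O(|z|)},\qquad
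\|D_{\phi,R}(s+z)\|_T\ll(TG\log T)^{1/2}R^{-\sigma}\Big(1+\frac RT\Big)^2|s+z|^6.
\]
By Minkowski's inequality,
\[
\|L_\phi(s)\|_T\ll(TG\log T)^{1/2}|s|^{11}\Big(\sum_{R\leq T}\Big(\frac TR\Big)^\epsilon+\sum_{R>T}\frac TR\Big),
\]
and the last factor is $O(T^\epsilon)$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{main}}
By the Hecke relation,
\[
\sum_{n\geq1}\frac{\rho_\phi(n)^2}{n^s}=\rho_\phi(1)\frac{\zeta(s)}{\zeta(2s)}L_\phi(s).
\]
In $\re s\geq1/2$ this has polynomial growth, and its only pole is a simple one at $s=1$. The residue is $12/\pi^2$ by Rankin--Selberg unfolding, since the Eisenstein series has residue $3/\pi$ and $\int_0^\infty K_{it}(y)^2dy=\pi^2/(4\cosh\pi t)$. Let $\tilde\psi(s)=\int_0^\infty\psi(y)y^{s-1}dy$. Mellin inversion and a contour shift give
\[
\sum_n\rho_\phi(n)^2\psi\Big(\frac{\pi n}X\Big)-\frac{12X}{\pi^3}\int_0^\infty\psi(y)\,dy=\frac{\rho_\phi(1)}{2\pi i}\int_{(1/2)}\frac{\zeta(s)}{\zeta(2s)}L_\phi(s)\Big(\frac X\pi\Big)^s\tilde\psi(s)\,ds.
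\]
On the line of integration, $\zeta(s)/\zeta(2s)\ll|s|$ and $\tilde\psi(s)\ll|s|^{-14}\|\psi\|_{W^{14,\infty}}$. By Lemma \ref{sym}, \eqref{hecke} and Minkowski's inequality, the norm $\|\cdot\|_T$ of the right side is $\ll T^\epsilon(TGX)^{1/2}\|\psi\|_{W^{14,\infty}}$. This finishes the proof of Theorem \ref{main}.\qed

\section{The number of nodal domains}\label{sec:nodal}

We follow Zenz \cite{Zenz}, who builds on Jung and Young \cite{JY}, in showing that values of $\phi$ on $\beta$ at distance about $3\pi/(2t_\phi)$ are negatively correlated. The limit \eqref{corr} and the counting argument after it are his. To obtain \eqref{corr}, we apply a Rellich identity, of the kind used in \cite{CTZ,JJ}, to two translates of $\phi$.

\subsection{Coordinates and known results}
Passing to a subsegment, and applying $z\mapsto-1/z$ if necessary, we may assume that $\beta=\{ie^r:r\in I\}$ for a compact interval $I\subset(0,\infty)$. Let $\phi$ be even, and put $\hbar=(1/4+t_\phi^2)^{-1/2}$ and $u(r,v)=\phi(ie^{r+iv})$. The hyperbolic metric is $(dr^2+dv^2)/\cos^2v$. So $u$ is real and
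\begin{equation}\label{pde}
\hbar^2(u_{rr}+u_{vv})+u\sec^2v=0,\qquad u_v(r,0)=0.
\end{equation}

We quote three published results. First, $N^\beta(\phi)\geq S_\beta(\phi)/2$, where $S_\beta(\phi)$ is the number of sign changes of $\phi$ on $\beta$ \cite[(6)]{GRS}. Second, $\sup_\beta|\phi|\ll t_\phi^{5/12+\epsilon}$ \cite{IS}. Third, the Wigner distributions of the forms $\phi$ converge to the Liouville probability measure on $S^*\mathbb{X}$, by the theorem of Lindenstrauss \cite{Lin} and Soundararajan \cite{Sou}. In our coordinates the last result gives, as $t_\phi\to\infty$,
\begin{equation}\label{que}
\iint F\cdot p(-i\hbar\nabla)u\cdot\overline{q(-i\hbar\nabla)u}\,dr\,dv\longrightarrow\frac3\pi\iint F\int_0^{2\pi}(p\bar q)\Big(\frac{\cos\vartheta}{\cos v},\frac{\sin\vartheta}{\cos v}\Big)\frac{d\vartheta}{2\pi}\,\frac{dr\,dv}{\cos^2v}.
\end{equation}
Here $F$ is a fixed smooth function with compact support near $\beta$. We use only symbols $p(\xi)$, $q(\xi)$ that are polynomials times $e^{ia\xi_1}$ with $a$ real. The exponential acts as the translation $r\mapsto r+a\hbar$.

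\subsection{Proof of Theorem \ref{nodal}}
Fix a smooth $f\geq0$ with $\int f=1$, supported in the interior of $I$. For $|\alpha|\leq3\pi/2$ let $u^\pm(r,v)=u(r\pm\alpha\hbar/2,v)$. Both functions satisfy \eqref{pde}. Define
\[
Q(\alpha)=\int f(r)\,u^+(r,0)u^-(r,0)\,dr,\qquad
E_\alpha(v)=\int f(r)\big(\hbar^2u_v^+u_v^--\hbar^2u_r^+u_r^-+u^+u^-\sec^2v\big)\,dr.
\]
We have $\partial_\alpha^2(u^+u^-)=\frac14\hbar^2\partial_r^2(u^+u^-)-\hbar^2u_r^+u_r^-$. Moving $\partial_r^2$ onto $f$, we obtain
\begin{equation}\label{ode}
Q''(\alpha)+Q(\alpha)=E_\alpha(0)+O\big(\hbar^2\sup\nolimits_\beta|\phi|^2\big)=E_\alpha(0)+o(1).
\end{equation}
By \eqref{pde} and one integration by parts in $r$,
\[
E_\alpha'(v)=\int\Big(\hbar^2f'(r)\big(u_r^+u_v^-+u_v^+u_r^-\big)+f(r)\,u^+u^-(\sec^2v)'\Big)\,dr.
\]
Fix a small $\delta>0$. For $|v|\leq\delta$, the Cauchy--Schwarz inequality and \eqref{que} give, uniformly in $\alpha$,
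\[
E_\alpha(v)-E_\alpha(0)\ll\iint_{I\times[-\delta,\delta]}\big(u^2+\hbar^2|\nabla u|^2\big)\ll\delta+o(1).
\]
So $E_\alpha(0)$ differs by $O(\delta)+o(1)$ from the average of $E_\alpha(v)$ against a smooth probability density supported in $[-\delta,\delta]$. By \eqref{que} and Cauchy--Schwarz, this average is bounded uniformly in $\alpha$, and \eqref{que} also gives its limit for each $\alpha$. Letting $t_\phi\to\infty$ and then $\delta\to0$, we find that $E_\alpha(0)$ converges boundedly to
\[
\frac3\pi\int_0^{2\pi}(\sin^2\vartheta-\cos^2\vartheta+1)\,e^{i\alpha\cos\vartheta}\,\frac{d\vartheta}{2\pi}=\frac6\pi\big(J_0''(\alpha)+J_0(\alpha)\big).
\]

Every smooth even function $P$ satisfies $P(3\pi/2)=-\int_0^{3\pi/2}(P''+P)(\alpha)\cos\alpha\,d\alpha$. Applying this to $Q$ and to $J_0$, and using \eqref{ode}, we conclude that
\begin{equation}\label{corr}
Q(3\pi/2)\longrightarrow\frac6\pi J_0(3\pi/2).
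\end{equation}
The limit is negative, since $3\pi/2$ lies between the first two positive zeros $2.40\ldots$ and $5.52\ldots$ of $J_0$.

The integrand of $Q(3\pi/2)$ can be negative only when $r$ is within $3\pi\hbar/4$ of a sign change of $u(\cdot,0)$ in $I$. Hence, for large $t_\phi$,
\[
1\ll-Q(3\pi/2)\ll\hbar\,S_\beta(\phi)\sup\nolimits_\beta|\phi|^2.
\]
Together with the first two quoted results, this proves Theorem \ref{nodal}.\qed

\end{document}
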